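\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}

\newcommand{\cc}{{\mathbf C}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\Hom}{\mathit{Hom}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{The secondary Kodaira-Spencer class of a blow-up and the
Heisenberg group}

Blow up a point $P$ on a simply connected projective surface $Z$, and let $P$
move. The cohomology of the resulting surface $X$ does not notice the motion,
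since its Hodge structure stays constant. Simpson \cite{Secondary} discovered
that nonabelian cohomology does notice it. Taking coefficients in the
complexified $2$-sphere, he attached to a class $\eta \in H^2_{Dol}(X)$ of
square zero a {\em secondary Kodaira-Spencer class}
$$
\kappa : {\textstyle\bigwedge^2} T(Z)_P \rightarrow H^2_{Dol}(X)/(\eta ).
$$
His main theorem (\cite{Secondary}, Theorem 7.1) concerns
$\eta = m[E]+n[H]$, where $E$ is the exceptional curve and $H$ comes from $Z$.
It identifies $\kappa$ with the Serre dual of $m^2$ times the evaluation of
holomorphic $2$-forms at $P$.

This note gives a short proof of that theorem. The first-order motion of $P$
is recorded by a fibration $Y\rightarrow K(T(Z)_P,1)$, whose fiber has
cohomology $H^{\ast}_{Dol}(X)$. Let $u$ generate $H^2$ of the base. We extend
$\eta$ to a class $\tilde{\eta}$ on $Y$ and find a relation
$$
\tilde{\eta}^2 + u\xi = 0, \qquad \xi \in H^2(X,\Oo ).
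$$
Now $u$ becomes a coboundary on the Heisenberg group. Over that group we can
therefore write down a family of maps to the sphere, and this family shows
that $\kappa$ is $\xi$. To determine $\xi$, we multiply the relation by a
holomorphic $2$-form and use $E.E=-1$.

In \S\S 1--2 we describe maps to the sphere by cochains. In \S 3 we recall the
definition of $\kappa$ and give the argument with the Heisenberg group. The
theorem is stated in \S 4 and its proof is completed in \S 5. An appendix
proves the classical fact about cohomology of vector groups which is used along
the way. From \cite{Secondary} we use only definitions.

The only earlier proof that I know is the original one. It applies
Mayer-Vietoris to the mapping stacks, passes through four auxiliary stacks with
the help of a splitting theorem for infinite loop stacks, and finishes with a
residue computation near $P$. None of these steps is needed here. The idea of
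squaring an extension of $\eta$ to the blow-up of the diagonal of $Z\times Z$
is Simpson's own. He offers it in \cite{Secondary}, \S 7 as a heuristic, and
says that he has no proof relating this square to $\kappa$. Proposition
\ref{heisenberg} supplies such a relation, with $Y$ in place of the total space
of the family.

Some other sources should be mentioned. Describing maps into a two-stage
Postnikov system by pairs of cochains is standard, and appears in this context
in \cite{Aspects}, \S 2.3. Lemma \ref{homotopy} is in \cite{Secondary}, \S 7,
and we reprove it by the method of Thom \cite{Thom}. Central extensions
governed by cup products occur as fundamental groups of spaces of sections in
Larmore and Thomas \cite{LarmoreThomas}. The Hodge theory of maps to the
complexified sphere was developed further by Katzarkov, Pantev and Simpson
\cite{KPS}. For the primary Kodaira-Spencer map on nonabelian $H^1$, see Chen
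\cite{Chen} and Fu and Sheng \cite{FuSheng}.

\subnumero{Notation}

Stacks are simplicial presheaves on the \'etale site of schemes of finite type
over $\cc$, taken up to local weak equivalence \cite{Jardine}. Mapping stacks
$\Hom$ and fiber products are understood in the homotopy sense, and the
$\pi_i$ are sheaves. A finite dimensional vector space is identified with the
sheaf it represents. Varieties are connected. For a stack $F$ we abbreviate
$H^i(F,\Oo )$ to $H^i(F)$, and we often write cup product by juxtaposition.
The stack $K(G,1)$ is presented by the nerve of $G$. Loops are composed from
left to right, so that its fundamental group is $G$.

\numero{Dolbeault cohomology by cochains}

Let $V$ be a vector bundle on a projective variety $X$, regarded as a group
scheme over $X$, and let $F=K(V/X,1)$ be its classifying stack. Given a finite
affine open covering $\{ X_i\}$ of $X$, the stack $F$ is presented by the nerve
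of the groupoid
$$
\coprod _{i,j} V|_{X_i\cap X_j} \rightrightarrows \coprod _i X_i .
$$
A {\em cochain on $F$} will mean a normalized $\Oo$-valued cochain on this
nerve. Since the terms of the nerve are affine, the cochains with their
Alexander-Whitney product compute the ring $H^{\ast}(F)$.

\begin{lemma}
\label{ring}
There is an isomorphism of graded rings
$$
H^{\ast}(K(V/X,1)) \cong \bigoplus _{p,q}
H^q(X,{\textstyle\bigwedge^p} V^{\ast}),
$$
the summand $(p,q)$ having degree $p+q$. It is natural for bundle maps
$V\rightarrow V'$ covering morphisms $X\rightarrow X'$. When $X$ is a point, a
linear form on $V$, viewed as a $1$-cocycle, corresponds to itself.
\end{lemma}

The proof is in the appendix. If $X$ is smooth and $V=TX$, then $F$ is the
stack $X_{UDol}$ of \cite{Secondary} and its cohomology is
$H^{\ast}_{Dol}(X)=\bigoplus H^q(X,\Omega ^p_X)$.

Taking the product of $F$ with an affine scheme $S$ tensors the cochain complex
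with $\Oo (S)$. Hence, as sheaves,
\begin{equation}
\label{EM}
\pi _i \Hom (F,K(\Oo ,k)) = H^{k-i}(F).
\end{equation}
At a basepoint $\eta$, a class $\zeta \in H^{k-i}(F)$ corresponds to
$\eta + s\zeta$ on $S^i\times F$, where $s$ is the fundamental class of the
simplicial sphere $S^i$, $i\geq 1$.

\numero{Maps to the complexified sphere}

The complexified $2$-sphere $T$ is the homotopy fiber of the squaring map
$K(\Oo ,2)\rightarrow K(\Oo ,4)$. We use the model of $K(\Oo ,k)$ whose
$r$-simplices are the normalized $k$-cocycles on $\Delta ^r$. The coboundary,
from $3$-cochains to $4$-cocycles, is then a fibration with contractible total
space (\cite{May}, \S 23). Thus a simplex of $T$ is a pair of cochains
$(\eta ,\varphi )$, of degrees $2$ and $3$, with
\begin{equation}
\label{pair}
d\eta = 0, \qquad d\varphi = \eta ^2 .
\end{equation}
Any such pair on a simplicial scheme defines a morphism from it to $T$. The
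group $K(\Oo ,3)$ acts on $T$ by adding a cocycle to $\varphi$, and this makes
$T$ a principal fibration over $K(\Oo ,2)$.

\begin{lemma}
\label{homotopy}
Let $F$ be as in \S 1, with $H^1(F)=H^3(F)=0$, and put $R:=\Hom (F,T)$. Then
$\pi _0(R)\rightarrow H^2(F)$ is injective. If $\rho \in R(\cc )$ has image
$\eta \in H^2(F)$, then the orbit map $\Hom (F,K(\Oo ,3))\rightarrow R$ of
$\rho$ induces
$$
H^2(F)/(\eta ) \cong \pi _1(R,\rho ).
$$
\end{lemma}
{\em Proof:}
The stack $R$ is the fiber of
$\Hom (F,K(\Oo ,2))\rightarrow \Hom (F,K(\Oo ,4))$. By (\ref{EM}), its
homotopy sequence reads
$$
H^0(F)\rightarrow H^2(F)\rightarrow \pi _1(R,\rho )\rightarrow H^1(F)=0,
$$
and the fibers of $\pi _0(R)\rightarrow H^2(F)$ are orbits of $H^3(F)=0$. The
first arrow is, up to sign, the effect of squaring on $\pi _2$. For a scalar
$c$ we have $(\eta + sc)^2=\eta ^2 + s(2c\eta )$ in $H^4(S^2\times F)$, so the
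image of this arrow is the line $(\eta )$.
\eop

\numero{The secondary class as a commutator}

Let $X$ be a fiber of a smooth projective family, and let $W$ be the tangent
space to the base at the corresponding point. Restricting the tangent bundle of
the total space to $X$ gives an extension
\begin{equation}
\label{tangent}
0\rightarrow TX \rightarrow V \rightarrow W\otimes \Oo _X \rightarrow 0,
\end{equation}
and so a fiber sequence
$$
F:=X_{UDol}\; \rightarrow \; Y:=K(V/X,1)\; \rightarrow \; K:=K(W,1).
$$
Both arrows are defined on the nerves of \S 1. By definition, the action of $W$
on $R=\Hom (F,T)$ is the fibration $\Rr :=\Hom (Y/K,T)\rightarrow K$ with fiber
$R$. A morphism $B\rightarrow \Rr$ over $K$ is the same thing as a morphism
$B\times _KY\rightarrow T$.

In this section we assume:
\begin{equation}
\label{hyp}
H^1(F)=H^3(F)=0, \quad \mbox{and} \quad H^2(Y)\rightarrow H^2(F)
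\mbox{ is surjective.}
\end{equation}
Fix $\rho \in R(\cc )$ with class $\eta \in H^2(F)$, and put
$\Gamma :=\pi _1(\Rr ,\rho )$. The group $W=\pi _1(K)$ fixes every class coming
from $Y$, so it acts trivially on $H^2(F)$. By Lemma \ref{homotopy} it acts
trivially on $\pi _0(R)$ as well. Therefore we have an exact sequence
\begin{equation}
\label{extension}
1\rightarrow \pi _1(R,\rho )\rightarrow \Gamma \rightarrow W\rightarrow 1.
\end{equation}
The action of $\Hom (F,K(\Oo ,3))$ on $R$ is the fiber of an action of
$\Hom (Y/K,K(\Oo ,3))$ on $\Rr$ over $K$. So the surjection
$H^2(F)\rightarrow \pi _1(R,\rho )$ carries the action of $W$ to conjugation by
$\Gamma$, and the extension (\ref{extension}) is central.

These two facts are the vanishing of the primary classes required in
\cite{Secondary}, \S\S 4--5. The {\em secondary Kodaira-Spencer class}
$\kappa \in H^2(K,\pi _1(R,\rho ))$ is defined there as the class of the
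fibration obtained by $1$-truncating the component of $\rho$. That fibration is
$K(\Gamma ,1)\rightarrow K$, so $\kappa$ is the class of (\ref{extension}).
Written as a map $\bigwedge ^2W\rightarrow H^2(F)/(\eta )$, it is the
commutator
$$
\kappa (\alpha \wedge \beta )=
\hat{\alpha}\hat{\beta}\hat{\alpha}^{-1}\hat{\beta}^{-1},
$$
where $\hat{\alpha},\hat{\beta}\in \Gamma$ are any lifts of
$\alpha ,\beta \in W$.

Suppose now that $\dim W=2$. Choose a basis $\alpha ,\beta$ with dual basis
$x,y$. Let $u$ denote the $2$-cocycle $u(a,b):=x(a)y(b)$ on $K$, and also its
pullback to $Y$. Under Lemma \ref{ring}, the class of $u$ is $x\wedge y$.

\begin{proposition}
\label{heisenberg}
Suppose that $\tilde{\eta},\tilde{\xi}\in H^2(Y)$ restrict to $\eta ,\xi$ on
$F$, and that
$$
\tilde{\eta}^2+u\tilde{\xi}=0 \quad \mbox{in } H^4(Y).
$$
Then $\kappa (\alpha \wedge \beta )=\xi$ modulo $(\eta )$.
\end{proposition}
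{\em Proof:}
Represent $\tilde{\eta}$ and $\tilde{\xi}$ by cocycles, and choose a cochain
$h$ on $Y$ with $dh=\tilde{\eta}^2+u\tilde{\xi}$. The cocycle $u$ vanishes on
$F$, so $(\tilde{\eta},h)|_F$ is a point of $R$ with class $\eta$. By Lemma
\ref{homotopy} we may take it to be $\rho$.

Let $G$ be the Heisenberg group, that is $W\times \Oo$ with the product
$$
(a,t)(b,t')=(a+b,\; t+t'+u(a,b)).
$$
The coordinate $t$ is a $1$-cochain on $K(G,1)$, and the product formula says
that $dt=-u$. The map of nerves $K(G,1)\rightarrow K$ is a fibration, so
$K(G,1)\times _KY$ is presented by the fiber product of the nerves. On this
simplicial scheme,
$$
d(h+t\tilde{\xi})=\tilde{\eta}^2+u\tilde{\xi}-u\tilde{\xi}=\tilde{\eta}^2 .
$$
The pair $(\tilde{\eta},\, h+t\tilde{\xi})$ thus satisfies (\ref{pair}). It
defines a morphism $K(G,1)\rightarrow \Rr$ over $K$, and hence a homomorphism
$\Phi :G\rightarrow \Gamma$ over $W$.

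Over the basepoint of $K$, our pair lives on $K(\Oo ,1)\times F$, where it is
the translate of $\rho$ by the $3$-cocycle $t\xi$. So $\Phi$ sends the central
element $(0,1)$ to the class of $\xi$ in $\pi _1(R,\rho )$. But $(0,1)$ is the
commutator of $(\alpha ,0)$ and $(\beta ,0)$, whose images under $\Phi$ are
lifts of $\alpha$ and $\beta$.
\eop

\numero{Blowing up a moving point}

Let $Z$ be a smooth projective surface with $H^1(Z,\Oo )=0$. Let $\Xx$ be the
blow-up of the diagonal in $Z\times Z$, with exceptional divisor $\Ee$ and
projections $f,g:\Xx \rightarrow Z$. The morphism $f$ is smooth. Its fiber $X$
over $P\in Z$ is the blow-up of $Z$ at $P$, with blowing-down map
$\sigma :=g|_X$ and exceptional curve $E=\Ee |_X$. We apply \S 3 to the family
$f$, so that
$$
W=T(Z)_P, \qquad V=T\Xx |_X .
$$

Normalize the trace $\int :H^2(X,\Omega ^2_X)\rightarrow \cc$ so that
$\int [D][D']=D.D'$ for divisors $D,D'$. Let $H=\sigma ^{\ast}H_0$ for an ample
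divisor $H_0$ on $Z$. Choose $m,n\in \cc$ with $m^2=n^2H.H$, and put
$$
\eta :=m[E]+n[H]\in H^1(X,\Omega ^1_X).
$$
Then $\eta ^2=0$, so $\eta$ lifts to a point $\rho$ of $R=\Hom (X_{UDol},T)$.

\begin{theorem}[Simpson]
\label{main}
The secondary Kodaira-Spencer class
$$
\kappa :{\textstyle\bigwedge^2}W\rightarrow
\pi _1(R,\rho )=H^2_{Dol}(X)/(\eta )
$$
is defined, and takes its values in the subspace $H^2(X,\Oo )$. For
$\alpha ,\beta \in W$ and $\omega \in H^0(Z,\Omega ^2_Z)$,
$$
\int \kappa (\alpha \wedge \beta )\cup \sigma ^{\ast}\omega
= m^2\, \omega _P(\alpha ,\beta ).
$$
In other words, $\kappa$ is Serre dual to $m^2ev_P$, where
$$
ev_P: H^0(X,\Omega ^2_X)\cong H^0(Z,\Omega ^2_Z)\rightarrow
{\textstyle\bigwedge^2}W^{\ast}
$$
is evaluation at $P$. In particular, if $m\neq 0$ and $h^{2,0}(Z)>0$, then
$\kappa \neq 0$ exactly when $P$ lies in the dense open set where some
holomorphic $2$-form is nonzero.
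\end{theorem}

{\bf Remark:} The nonvanishing clause is stated in \cite{Secondary} without a
condition on $P$, but the formula shows that one is needed. For example, if $Z$
is a K3 surface blown up once and $P$ lies on the exceptional curve of $Z$,
then $h^{2,0}(Z)=1$ and $ev_P=0$. Also, signs are not tracked in
\cite{Secondary}. With the conventions fixed above, the sign is the one
displayed.

\numero{Calculation of the square}

We prove Theorem \ref{main}. We may assume that $\alpha ,\beta$ is a basis of
$W$, and we define $u$ as in \S 3. Since
$\Omega ^p_{\Xx}|_X=\bigwedge ^pV^{\ast}$, Lemma \ref{ring} gives ring
homomorphisms
$$
H^{\ast}_{Dol}(\Xx )\rightarrow H^{\ast}(Y)\rightarrow H^{\ast}_{Dol}(X),
$$
whose composition is the usual restriction. Classes on $\Xx$ will keep their
names in $H^{\ast}(Y)$. All the classes which we multiply have even degree, so
they commute.

First we check (\ref{hyp}). We have $H^1(X,\Oo )=H^1(Z,\Oo )=0$, so
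$H^1_{Dol}(X)$ and $H^3_{Dol}(X)$ vanish by Hodge symmetry and Serre duality.
The space $H^2_{Dol}(X)$ is spanned by $[E]$ and
$\sigma ^{\ast}H^2_{Dol}(Z)$, which are the restrictions of $[\Ee ]$ and
$g^{\ast}H^2_{Dol}(Z)$. Thus $\kappa$ is defined. Extend $\eta$ by
$$
\tilde{\eta}:=m[\Ee ]+n\, g^{\ast}[H_0]\in H^1(X,V^{\ast}).
$$

Next we find the relation. By (\ref{tangent}), the kernel $N$ of the
surjection $\bigwedge ^2V^{\ast}\rightarrow \Omega ^2_X$ is an extension
$$
0\rightarrow \Oo _X\stackrel{u}{\rightarrow} N\rightarrow
W^{\ast}\otimes \Omega ^1_X\rightarrow 0.
$$
The class $\tilde{\eta}^2\in H^2(X,\bigwedge ^2V^{\ast})$ restricts to
$\eta ^2=0$, so it comes from $H^2(X,N)$. As $H^2(X,\Omega ^1_X)=0$, it comes
from $H^2(X,\Oo )$. Hence there is $\xi \in H^2(X,\Oo )$ with
\begin{equation}
\label{relation}
\tilde{\eta}^2+u\xi =0.
\end{equation}
Restriction from $Y$ to $F$ is the identity on the summand $H^2(X,\Oo )$, so
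Proposition \ref{heisenberg} gives $\kappa (\alpha \wedge \beta )=\xi$.

It remains to pair $\xi$ with a form $\omega \in H^0(Z,\Omega ^2_Z)$. On $\Xx$
we have
\begin{equation}
\label{switch}
g^{\ast}[H_0]\cup g^{\ast}\omega =0, \qquad
[\Ee ]\cup g^{\ast}\omega =[\Ee ]\cup f^{\ast}\omega .
\end{equation}
The first equation holds because $\Omega ^3_Z=0$. For the second, $f$ and $g$
agree on $\Ee$, so $\theta :=g^{\ast}\omega -f^{\ast}\omega$ pulls back to zero
on this smooth divisor. If the $z_i$ are local equations of $\Ee$, the forms
$(dz_i/z_i)\wedge \theta$ are therefore regular, and their \v{C}ech coboundary
represents $[\Ee ]\cup \theta$ up to sign.

Along $X$, the section $f^{\ast}\omega$ of $\bigwedge ^2V^{\ast}$ is
$\omega _P(\alpha ,\beta )\, u$. Multiplying (\ref{relation}) by
$g^{\ast}\omega$ and using (\ref{switch}), we get
$$
u\, \xi \, g^{\ast}\omega \; =\; -\tilde{\eta}\,
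(\tilde{\eta}\, g^{\ast}\omega )
\; =\; -m\, \omega _P(\alpha ,\beta )\; u\, \tilde{\eta}\, [\Ee ]
\qquad \mbox{in } H^2(X,{\textstyle\bigwedge^4}V^{\ast}).
$$
By (\ref{tangent}) again, multiplication by $u$ from $\bigwedge ^2V^{\ast}$ to
$\bigwedge ^4V^{\ast}$ is the restriction to $\Omega ^2_X$ followed by an
isomorphism $\Omega ^2_X\cong \bigwedge ^4V^{\ast}$. Therefore
$$
\xi \cup \sigma ^{\ast}\omega =
-m\, \omega _P(\alpha ,\beta )\; \eta \cup [E]
\qquad \mbox{in } H^2(X,\Omega ^2_X).
$$
Since $E.E=-1$ and $H.E=0$, we have $\int \eta \cup [E]=-m$. So the trace of
the right side is $m^2\omega _P(\alpha ,\beta )$, as required.
\eop

\numero{APPENDIX: Cohomology of a vector group}

We prove Lemma \ref{ring}. Over a point the result is classical
(\cite{Jantzen}, Part I, Chapter 4), and the map $\lambda$ below is that of van
Est \cite{vanEst}.

The stack $K(V/X,1)$ is also presented by the nerve of the group scheme
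$V\rightarrow X$, whose terms are affine over $X$. Its cohomology ring is
therefore the hypercohomology ring of the sheaf $\Cc ^{\cdot}$ of differential
graded $\Oo _X$-algebras formed by the polynomial cochains,
$\Cc ^p=(\mathit{Sym}\, V^{\ast})^{\otimes p}$. Under cup product,
$\Cc ^{\cdot}$ is the tensor algebra on $\Cc ^1$. So taking the linear part of
a polynomial, $\Cc ^1\rightarrow V^{\ast}$, extends to a natural morphism of
algebras
$$
\lambda :\Cc ^{\cdot}\rightarrow {\textstyle\bigwedge^{\cdot}}V^{\ast}.
$$
For $\phi \in \Cc ^1$, the coboundary
$d\phi (a,b)=\phi (a)+\phi (b)-\phi (a+b)$ is symmetric, so
$\lambda (d\phi )=0$. By the Leibniz rule $\lambda d=0$. Thus $\lambda$ is a
morphism of differential graded algebras, the target having zero differential.

It suffices to show that $\lambda$ is a quasi-isomorphism. This is a local
question, and where $V$ is trivial both sides are obtained by tensoring with
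$\Oo _X$ from the case of the vector space $\cc ^r$. In that case, Taylor's
formula identifies the polynomials on $\cc ^r$ with the graded dual of
$D=\cc [\partial _1,\ldots ,\partial _r]$, and identifies $\Cc ^{\cdot}$ with
the graded dual of the bar complex of $D$. Its cohomology ring is
$\mathit{Ext}^{\ast}_D(\cc ,\cc )$. By the Koszul resolution, this is the
exterior algebra on its part of degree one, which consists of the linear forms.
As $\lambda$ is multiplicative and is the identity on linear forms, it induces
an isomorphism on cohomology.
\eop

\end{document}
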